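\documentclass[hidelinks]{article}
\usepackage[utf8]{inputenc}
\usepackage{titlesec}
\usepackage[a4paper]{geometry}
\usepackage[indent=15pt]{parskip}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}

\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\normalsize\bfseries}
\title{\vspace{-2em}The Length of Sum of Squares Decompositions in H\"older Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every non-negative function in \(C^{2,\alpha}(\R^n)\) or \(C^{3,\alpha}(\R^n)\) is a sum of \(n+1\) squares of half-regular functions, and that \(n\) squares do not suffice. In particular, the optimal number of squares in the Fefferman--Phong decomposition is \(n+1\). For every \(k\geq2\), the number needed for all decomposable \(C^{k,\alpha}(\R^n)\) functions lies between \(\binom{n+d-1}{d}+1\) and \(\binom{n+d}{d}\), where \(d=\lfloor k/2\rfloor\). It is therefore always finite, and asymptotic to \(n^d/d!\) as \(n\to\infty\).
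\end{abstract}

\section{Introduction}

This paper is about the number of terms needed to write a non-negative function as a sum of squares (SOS) of functions with half of its regularity. For \(s=d+\theta\), with \(d\) an integer and \(0<\theta\leq1\), let \(C^s=C^{d,\theta}\) be the space of \(d\) times differentiable functions for which
\[
[u]_s=\sup_{x\neq y}\frac{|\nabla^du(x)-\nabla^du(y)|}{|x-y|^\theta}<\infty .
\]
The half-regular space associated with \(C^{k,\alpha}(\R^n)\) is \(C^s(\R^n)\) with \(s=\frac{k+\alpha}{2}\), so that \(d=\lfloor k/2\rfloor\). As in \cite{Mac}, we write \(\Sigma(n,k,\alpha)\) for the set of \(f\in C^{k,\alpha}(\R^n)\) which are finite sums of half-regular squares, and \(m(n,k,\alpha)\) for the least number of such squares which suffices for every \(f\in\Sigma(n,k,\alpha)\).

Fefferman \& Phong \cite{FP} proved that each non-negative \(C^{3,1}\) function is a SOS of \(C^{1,1}\) functions; see also Guan \cite{Guan} and Tataru \cite{Tataru}. Their argument is an induction on the dimension, and each step multiplies the number of squares by the number of colours in a partition of unity. MacDonald \cite{Mac} carried this out for \(k\leq3\) and all \(\alpha\), obtaining
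\[
m(n,k,\alpha)\leq 2^{n^2+n-1}\qquad\text{and}\qquad m(2,k,\alpha)\leq27 .
\]
These are the best upper bounds known to us for \(n\geq2\). The same paper shows that \(m(n,1,\alpha)=1\) and \(m(n,2,\alpha)\geq\frac{n+1}{2}\). On the line, two squares suffice for every \(k\) by a theorem of Bony \cite{Bony}.

For \(k\geq4\) there can be non-negative functions with no decomposition at all \cite{BBCP}. Sufficient conditions for one to exist are given in \cite{Bony,KS,Mac}, and lower bounds for \(m(n,k,\alpha)\) are deduced in \cite{Mac} from the work of Choi, Lam \& Reznick \cite{CLR} on forms. However, we know of no earlier proof that \(m(n,k,\alpha)\) is finite when \(n\geq2\) and \(k\geq4\).

Our main results are the following three theorems. Theorem \ref{main1} settles the counting problem for \(k=2,3\). Theorem \ref{main2} treats every order of regularity. Theorem \ref{main3} is the source of the upper bounds in both.

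\begin{thm}\label{main1}
Let \(k\in\{2,3\}\), \(\alpha\in(0,1]\) and \(n\geq1\). Every non-negative \(f\in C^{k,\alpha}(\R^n)\) is a sum of squares of \(n+1\) functions in \(C^{\frac{k+\alpha}{2}}(\R^n)\), and this number is optimal:
\[
m(n,k,\alpha)=n+1 .
\]
If \([f]_{k+\alpha}\leq1\), the semi-norms of these functions can be bounded in terms of \(n\), \(k\) and \(\alpha\).
\end{thm}

\begin{thm}\label{main2}
Let \(k\geq2\), \(\alpha\in(0,1]\), \(n\geq1\) and \(d=\lfloor k/2\rfloor\). Then
\[
\binom{n+d-1}{d}+1\leq m(n,k,\alpha)\leq\binom{n+d}{d}.
\]
In particular, \(m(n,k,\alpha)=(1+O(1/n))\,n^d/d!\) for each fixed \(k\).
\end{thm}

\begin{thm}\label{main3}
Let \(s=d+\theta>1\) and \(N=\binom{n+d}{d}\). For every \(G\in C^s(\R^n;\R^M)\) there exists \(h\in C^s(\R^n;\R^N)\) with \(|h|=|G|\) pointwise and \([h]_s\leq C(n,s,M)[G]_s\).
\end{thm}

The lower bound in Theorem \ref{main2} goes beyond what forms can give. Let \(p(n+1,2d)\) be the Pythagoras number of forms of degree \(2d\) in \(n+1\) variables, or equivalently of polynomials of degree at most \(2d\) on \(\R^n\). Leep proved that \(p(n+1,2d)\leq\binom{n+d-1}{d}+1\); see \cite[\S1]{Sch}. For fixed \(n\) one also has \(p(n+1,2d)=O(d^{n/2})\) by \cite{CLR}, whereas our lower bound has order \(d^{n-1}\). Already \(m(2,4,\alpha)\geq4\), although Hilbert showed that \(p(3,4)=3\).

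We do not determine \(m(n,k,\alpha)\) exactly when \(n\geq2\) and \(k\geq4\); our bounds then differ by a factor less than \(1+d/n\). The lower bound is the true value when \(d=1\), and by Bony's theorem when \(n=1\). Whether it is always the true value remains open.

To prove Theorem \ref{main3} we remove one component of \(G\) at a time. First we apply \(N\) variable reflections, one for each scale at which a singular value of the jet of \(G\) becomes significant. This makes the last component a combination of the components with small coefficients. Its square is then absorbed into the others by an iteration. The linear equations in the iteration are solved with the finiteness principle of Fefferman \cite{Fef}, in the vector-valued form due to Fefferman \& Luli \cite{FL}. Our induction on the rank of jets is in the spirit of Fefferman's work on Whitney's problem, and our general position argument is an analogue of the Forster--Swan bound for generators of a module \cite{Swan}.

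Section 2 collects preliminaries, and Section 3 contains the absorption argument. In Sections 4 and 5 we construct the vector fields which define the reflections. Sections 6 through 8 prove the main theorems.

\section{Preliminaries}

\subsection*{H\"older Spaces}

Throughout, \(s=d+\theta\) with \(d\geq1\), \(\cP\) is the space of polynomials of degree at most \(d\) on \(\R^n\), and \(N=\dim\cP=\binom{n+d}{d}\). We write \(J_xu\in\cP\) for the Taylor polynomial of \(u\) at \(x\). The letter \(C\) denotes constants which depend only on \(n\), \(s\) and \(M\). For a ball \(B=B(x,\delta)\), let \([u]_{s,B}\) be the semi-norm over \(B\), and set
\[
\|u\|_B=\sum_{i=0}^d\delta^i\sup_B|\nabla^iu|+\delta^s[u]_{s,B},\qquad
|u|_{x,\delta}=\Big(\sum_{|\beta|\leq d}\delta^{2|\beta|}|\partial^\beta u(x)|^2\Big)^{1/2}.
\]
We have \(\|uv\|_B\leq C\|u\|_B\|v\|_B\), and \(\|u\|_{B'}\leq\|u\|_B\) for \(B'\subset B\). The norms of \(1/u\) and \(\sqrt u\) are bounded in terms of \(\|u\|_B\) and a positive lower bound for \(u\). Taylor's theorem gives
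\begin{gather}
C^{-1}|u|_{x,\delta}\leq\|u\|_B\leq C\big(|u|_{x,\delta}+\delta^s[u]_{s,B}\big),\label{taylor}\\
\|u\|_{B(x,\lambda\delta)}\leq|u(x)|+2\lambda\|u\|_B\qquad(0<\lambda\leq1).\label{shrink}
\end{gather}
If \(u\) is supported in a closed ball of radius \(\delta\), then
\begin{equation}\label{support}
|\nabla^iu|\leq C\delta^{s-i}[u]_s\qquad(0\leq i\leq d).
\end{equation}
Fix a smooth function with values in \([0,1]\) which is compactly supported in \(B(0,1)\) and equals \(1\) on \(B(0,\frac34)\). Its translate and dilate \(\chi\) to a ball \(B\) of radius \(\delta\) is called the \emph{bump for} \(B\). It satisfies \([\chi u]_s\leq C\delta^{-s}\|u\|_B\).

\subsection*{Partitions of Unity}

A \emph{scale function} is a \(\frac1{10}\)-Lipschitz function \(\rho:\R^n\to[0,\infty)\). Given one, we write \(\Omega=\{\rho>0\}\) and \(B_x=B(x,\rho(x))\) for \(x\in\Omega\). The following facts are standard; compare \cite[\S1.4]{Hor}.

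\begin{lem}\label{scale}
Let \(\rho\) be a scale function.
\begin{itemize}
\item[(1)] For \(0<\lambda\leq1\) there are balls \(D_a=B(x_a,\lambda\rho(x_a))\) whose concentric halves cover \(\Omega\), and which split into \(C\) families of pairwise disjoint balls. Each \(B_x\) meets at most \(C(\lambda)\) of them, and for these \(\frac12\leq\rho(x_a)/\rho(x)\leq2\). There are smooth \(\phi_a\), compactly supported in \(D_a\), with \(\sum\phi_a^2=1\) on \(\Omega\) and \(\|\phi_au\|_{B_x}\leq C(\lambda)\|u\|_{D_a}\) for all \(u\) and \(x\).
\item[(2)] If \(\|u\|_{B_x}\leq K\rho(x)^s\) for all \(x\in\Omega\), then the extension of \(u\) by zero satisfies \([u]_s\leq CK\), and \(|\nabla^iu|\leq K\rho^{s-i}\) on \(\R^n\) for \(i\leq d\).
\end{itemize}
Moreover, if \(r:\R^n\to[0,\infty)\) satisfies \(r(y)\leq C(r(x)+|x-y|)\) for all \(x,y\), then \(\rho(x)=\inf_y\big(r(y)+\frac1{10}|x-y|\big)\) is a scale function with \(\rho\leq r\leq10C\rho\).
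\end{lem}

\begin{proof}
For (1), take a maximal disjoint family of balls \(B(x_a,\lambda\rho(x_a)/5)\). Maximality gives the covering, and a volume comparison bounds the overlaps, so the balls can be coloured greedily. Put \(\phi_a=\chi_a(\sum_b\chi_b^2)^{-1/2}\), where \(\chi_a\) is the bump for \(D_a\).

In (2), the pointwise bounds and \(\rho\leq\operatorname{dist}(\cdot,\R^n\setminus\Omega)\) show that the derivatives up to order \(d\) exist and vanish off \(\Omega\). To estimate \(\nabla^du(x)-\nabla^du(y)\), use \(B_x\) or \(B_y\) if \(|x-y|<\max\{\rho(x),\rho(y)\}\), and use the pointwise bounds otherwise. The last assertion is immediate from the formula for \(\rho\).
\end{proof}

\subsection*{The Finiteness Principle}

Suppose that \(\Gamma\subset\cP^M\) is closed, convex and symmetric. It is \emph{Whitney convex at \(x\) with constant \(A\)} if \(J_x(QP)\in A\Gamma\) whenever \(P\in\Gamma\), \(Q\in\cP\) and \(0<\delta\leq1\) satisfy
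\[
|\partial^\beta P(x)|\leq\delta^{s-|\beta|},\qquad|\partial^\beta Q(x)|\leq\delta^{-|\beta|}\qquad(|\beta|\leq d).
\]
Let \(\|F\|_{C^s_b}=\sum_{i\leq d}\sup|\nabla^iF|+[F]_s\). The following is the finiteness principle of \cite{FL} for the modulus of continuity \(\omega(t)=t^\theta\).

\begin{thm}[Fefferman \& Luli]\label{finiteness}
There is an integer \(k^\#=k^\#(n,d,M)\) with the following property. For each \(x\) in a set \(E\subset\R^n\), let \(P_x\in\cP^M\) and let \(\Gamma(x)\) be Whitney convex at \(x\) with constant \(A\). Suppose that for each \(S\subset E\) with at most \(k^\#\) points there is \(F^S\) with \(\|F^S\|_{C_b^s}\leq1\) and \(J_xF^S\in P_x+\Gamma(x)\) for \(x\in S\). Then there is \(F\) with \(\|F\|_{C^s_b}\leq A'\) and \(J_xF\in P_x+A'\Gamma(x)\) for all \(x\in E\), where \(A'=A'(A,n,s,M)\).
\end{thm}

\section{Absorbing a Square}

Fix \(H\in C^s(\R^n;\R^M)\). We introduce a norm which measures how easily a function is expressed as a combination of the components of \(H\).

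\begin{defn}
An \emph{atom of radius \(\delta\)} is a function \(a=c\cdot H\), where \(c\in C^s(\R^n;\R^M)\) is supported in a closed ball of radius \(\delta\), \(\delta^s[c]_s\leq1\), and \([a]_s\leq1\). Let \(\cA\) be the set of finite sums \(\sum\lambda_ia_i\) of atoms with \(\sum|\lambda_i|\leq1\), and let \(\cK(x)\) be the closure of \(J_x\cA\) in \(\cP\). Set
\[
\|u\|_H=\inf\{\lambda>0:\ [u]_s\leq\lambda\text{ and }J_xu\in\lambda\cK(x)\text{ for all }x\}.
\]
For vector-valued \(u\) we take the maximum over the components.
\end{defn}

Since \(J_x\cA\) is a symmetric convex set in a finite-dimensional space, \(\cK(x)\subset2J_x\cA\). Each \(\cK(x)\) is bounded. Indeed, by \eqref{support} an atom has \(|a|_{x,1}\leq C\) if its radius is at most \(1\), and \(|a|_{x,1}\leq C|H|_{x,1}\) otherwise.

\begin{lem}\label{cutoff}
Let \(\psi\) be supported in the closure of \(B(x,\delta)\), with \(\delta^s[\psi]_s\leq1\).
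\begin{itemize}
\item[(1)] If \(a\) is an atom of radius at most \(\delta\), then \(\psi a\in C\cA\).
\item[(2)] If \(\tau\in\cA\) and \(|\tau|_{x,\delta}\leq\Lambda\delta^s\) with \(\Lambda\geq1\), then \(\psi\tau\in C\Lambda\cA\).
\end{itemize}
\end{lem}

\begin{proof}
If \(a=c\cdot H\) has radius \(\delta'\leq\delta\), then \eqref{support} and the product rule give \((\delta')^s[\psi c]_s\leq C\) and \([\psi a]_s\leq C\). This proves (1).

For (2), write \(\tau=\tau_1+\tau_2\), where \(\tau_1\) collects the atoms of radius at most \(\delta\). Then \(\psi\tau_1\in C\cA\) by (1), and \(|\tau_1|_{x,\delta}\leq C\delta^s\) by \eqref{support}. Hence \(|\tau_2|_{x,\delta}\leq C\Lambda\delta^s\). As \([\tau_2]_s\leq1\), estimate \eqref{taylor} gives \(\|\tau_2\|_{B(x,2\delta)}\leq C\Lambda\delta^s\). Also \(\tau_2=c\cdot H\) with \(\|c\|_{B(x,2\delta)}\leq C\), because its atoms have radius greater than \(\delta\). Thus \(\psi\tau_2=(\psi c)\cdot H\) is \(C\Lambda\) times a single atom.
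\end{proof}

\begin{lem}\label{interpolate}
If \(\|u\|_H\leq1\) and \(S\) has \(q\) points, there is \(\tau\in C(q)\cA\) with \(J_x\tau=J_xu\) for all \(x\in S\).
\end{lem}

\begin{proof}
The case \(q=1\) follows from \(\cK(x)\subset2J_x\cA\). Suppose that \(\tau\in C(q-1)\cA\) has the required jets on \(S\setminus\{x\}\). Choose \(\tau'\in2\cA\) with \(J_x\tau'=J_xu\), and let \(\delta=\operatorname{dist}(x,S\setminus\{x\})\). Taylor's theorem at a nearest point of \(S\setminus\{x\}\) gives \(|\tau'-\tau|_{x,\delta}=|u-\tau|_{x,\delta}\leq C(q)\delta^s\). If \(\chi\) is the bump for \(B(x,\delta)\), then \(\tau+\chi(\tau'-\tau)\) has the required jets on \(S\), and it lies in \(C(q)\cA\) by Lemma \ref{cutoff}.
\end{proof}

\begin{lem}\label{product}
If \(\|u_1\|_H\) and \(\|u_2\|_H\) are finite, there is \(W:\R^n\to\R^M\) with \(H\cdot W=u_1u_2\) and \(\|W\|_H\leq C\|u_1\|_H\|u_2\|_H\).
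\end{lem}

\begin{proof}
Assume that both norms are at most \(1\). Let \(a=c\cdot H\) and \(a'\) be atoms, where \(a\) has the larger radius. Then \(aa'=H\cdot(a'c)\), and each component of \(a'c\) lies in \(C\cA\) by Lemma \ref{cutoff}(1). By bilinearity and Lemma \ref{interpolate}, for each set \(S\) with at most \(k^\#\) points there is \(W^S\in(C\cA)^M\) with \(H\cdot W^S=u_1u_2\) on \(S\). Put
\[
P_x=J_xW^{\{x\}},\qquad\Gamma(x)=\{P\in\cK(x)^M:\ H(x)\cdot P(x)=0\}.
\]
Then \(J_xW^S\in P_x+C\Gamma(x)\) for \(x\in S\).

The set \(\Gamma(x)\) satisfies the condition of Whitney convexity with constant \(C\), and it does so for all \(\delta>0\). To see this, represent each component of \(P\) by an element of \(2\cA\), and apply Lemma \ref{cutoff}(2) with \(\psi=\chi Q/C\), where \(\chi\) is the bump for \(B(x,\delta)\). Multiplication by \(Q\) preserves the constraint \(H(x)\cdot P(x)=0\).

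Since \(\cK(0)\) is bounded and \(s>d\), for all large \(R\) we have \(\|W^S\|_{B(0,R)}\leq CR^s\) for every \(S\). Multiply \(W^S\) by the bump for \(B(0,R)\), take \(E=B(0,R/2)\), and apply Theorem \ref{finiteness} after the dilation \(u\mapsto R^{-s}u(R\,\cdot)\). This gives \(W_R\) with \([W_R]_s\leq C\) and \(J_xW_R\in P_x+C\Gamma(x)\) for \(|x|<R/2\). The jets \(J_0W_R\) are bounded, so as \(R\to\infty\) a subsequence converges locally in \(C^d\). The limit has the required properties.
\end{proof}

\begin{lem}\label{absorb}
There is \(\eps_0=\eps_0(n,s,M)>0\) with the following property. If \(H=(g,t)\), with \(t\) scalar and \(\|t\|_H\leq\eps_0\), then there is \(u:\R^n\to\R^{M-1}\) with \([u]_s\leq1\) and \(|g+u|=|H|\).
\end{lem}

\begin{proof}
Starting from \(W_0=0\), we construct \(W_i=(u_i,z_i)\), with \(z_i\) scalar, so that
\[
2H\cdot W_{i+1}=t^2-|u_i|^2+2tz_i .
\]
Lemma \ref{product} provides \(W_1\) with \(\|W_1\|_H\leq C\eps_0^2\). For \(i\geq1\) it suffices to solve
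\[
2H\cdot(W_{i+1}-W_i)=-(u_i+u_{i-1})\cdot(u_i-u_{i-1})+2t(z_i-z_{i-1}).
\]
If \(\|W_i\|_H,\|W_{i-1}\|_H\leq\eps_0\), Lemma \ref{product} does this with \(\|W_{i+1}-W_i\|_H\leq C\eps_0\|W_i-W_{i-1}\|_H\). For small \(\eps_0\), induction gives \(\|W_{i+1}-W_i\|_H\leq2^{-i-1}\eps_0\). Hence the \(W_i\) converge in the semi-norm, and their jets converge at every point. The limit \((u,z)\) satisfies \([u]_s\leq C\eps_0\leq1\) and \(2g\cdot u+2tz=t^2-|u|^2+2tz\). This says that \(|g+u|^2=|g|^2+t^2\).
\end{proof}

\section{Local Relations}

From now until the end of Section 6 we assume that \(M\geq N+1\). We look for non-vanishing vector fields \(w\) for which \(w\cdot G\) is zero or small. The dimension count which makes this possible is the following.

\begin{lem}\label{zeros}
Let \(V\subset\cP\) be a subspace of dimension \(r\). Its common zero set \(Z(V)\) is covered by countably many submanifolds of dimension at most \(N-1-r\), and is empty if \(r=N\).
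\end{lem}

\begin{proof}
Let \(y\in Z(V)\). The polynomials in \(\cP\) with \(p(y)=0\) and \(\nabla p(y)=0\) form a space of dimension \(N-1-n\). So the map \(p\mapsto\nabla p(y)\) has rank at least \(r-(N-1-n)\) on \(V\), and the implicit function theorem applies near \(y\).
\end{proof}

\begin{lem}\label{local}
Let \(B=B(0,1)\). Given \(K\geq1\) and \(\eta,\eps\in(0,\frac14]\), there is \(\gamma\in(0,\frac14)\) with the following property. Suppose that \(G,\nu\in C^s(B;\R^M)\) satisfy
\[
[G]_{s,B}\leq\gamma,\qquad|\nu|\geq\tfrac12,\qquad\|\nu\|_B\leq K,\qquad\|\nu\cdot G\|_B\leq K .
\]
Then there is \(\xi\in\R^M\) with \(|\xi|+\|\xi\cdot G\|_B\leq\eta\) such that, whenever \(|y|\leq\frac12\), there is a field \(w\) on \(B(y,\gamma)\) with \(\|w\|_{B(y,\gamma)}\leq1/\gamma\) and \(w\cdot(\nu+\xi)\geq1\) which is of one of two types:
\begin{itemize}
\item[(a)] \(w\cdot G=0\) on \(B(y,\gamma)\);
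\item[(b)] \(w\) is constant and \(\|w\cdot G\|_B\leq\eps\).
\end{itemize}
\end{lem}

\begin{proof}
Otherwise there are counterexamples \(G_i,\nu_i\) with \(\gamma_i\to0\). Put \(P_i=J_0G_i\), so that \(\|G_i-P_i\|_B\to0\). Fix an inner product on \(\cP\), and take the singular value decomposition of \(v\mapsto v\cdot P_i\). This gives orthonormal bases \((v_{i,a})\) of \(\R^M\) and \((p_{i,a})\) of \(\cP\), and numbers \(\sigma_{i,1}\geq\dots\geq\sigma_{i,N}\geq0\), such that \(v_{i,a}\cdot P_i=\sigma_{i,a}p_{i,a}\) for \(a\leq N\) and \(v_{i,a}\cdot P_i=0\) for \(a>N\).

Along a subsequence, \(v_{i,a}\to v_a\), \(p_{i,a}\to p_a\) and \(\sigma_{i,a}\to\sigma_a\in[0,\infty]\). We may also assume that \(\nu_i\) converges uniformly to a field \(\nu\), which is Lipschitz since \(d\geq1\). Let \(r\) of the \(\sigma_a\) be infinite and let \(r'\) of them be non-zero. Define
\[
V=\operatorname{span}_{a\leq r}p_a,\qquad V'=\operatorname{span}_{a\leq r'}p_a,\qquad
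E=\operatorname{span}_{a>r}v_a,\qquad E'=\operatorname{span}_{a>r'}v_a .
\]
For \(v=\sum_{a>r}c_av_a\in E\), put \(v^{(i)}=\sum c_av_{i,a}\) and \(Tv=\sum_{r<a\leq r'}c_a\sigma_ap_a\). Then
\[
v^{(i)}\to v,\qquad\|v^{(i)}\cdot G_i-Tv\|_B\to0 .
\]
Let \(\ell(y)=\sum_{r<a\leq r'}\sigma_ap_a(y)v_a\in E\), so that \((Tv)(y)=v\cdot\ell(y)\). Let \(\Pi\) be the orthogonal projection onto \(E\), and consider the two subsets of \(E\)
\[
\{v-\Pi\nu(y):\ y\in B\cap Z(V'),\ v\in E\cap(E')^\perp\},\qquad
\{\lambda\ell(y)-\Pi\nu(y):\ y\in B\cap Z(V),\ \lambda\in\R\}.
\]
By Lemma \ref{zeros}, they are covered by countably many locally Lipschitz images of manifolds of dimension at most \((N-1-r')+(r'-r)\) and \(N-r\), respectively. Since \(\dim E=M-r>N-r\), both have measure zero in \(E\). Choose \(\xi\in E\) outside both sets, with \(|\xi|+\|T\xi\|_B<\eta\). Then \(|\xi^{(i)}|+\|\xi^{(i)}\cdot G_i\|_B\leq\eta\) for large \(i\).

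Fix \(y\) with \(|y|\leq\frac12\). We construct, on a ball about \(y\) independent of \(i\), fields \(w_i\) which are bounded in norm and are of type (a) or (b) for large \(i\). They will converge uniformly to a continuous field \(w\) with \(w(y)\cdot(\nu(y)+\xi)\geq2\).

\emph{Case 1: \(y\in Z(V')\).} By the choice of \(\xi\), there is \(v\in E'\) with \(v\cdot(\nu(y)+\xi)=2\). Since \(Tv=0\), the constant \(w_i=v^{(i)}\) is of type (b) for large \(i\).

\emph{Case 2: \(y\in Z(V)\setminus Z(V')\).} Here \(\ell=\ell(y)\neq0\). By the choice of \(\xi\), there is \(v\in E\) with \(v\cdot\ell=0\) and \(v\cdot(\nu(y)+\xi)=2\). Set
\[
w_i=v^{(i)}-\frac{v^{(i)}\cdot G_i}{\ell^{(i)}\cdot G_i}\,\ell^{(i)} .
\]
This is of type (a). The numerator and denominator converge in norm to \(Tv\) and \(T\ell\), whose values at \(y\) are \(0\) and \(|\ell|^2\). Hence \(w(y)=v\).

\emph{Case 3: \(y\notin Z(V)\).} Choose \(a\leq r\) with \(p_a(y)\neq0\), and put \(u_i=v_{i,a}/\sigma_{i,a}\). Then \(u_i\to0\) and \(\|u_i\cdot G_i-p_a\|_B\to0\). The fields
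\[
w_i=16\Big(\nu_i-\frac{\nu_i\cdot G_i}{u_i\cdot G_i}\,u_i\Big)
\]
are of type (a), are bounded in norm near \(y\), and converge uniformly there to \(16\nu\). Finally, \(16\nu\cdot(\nu+\xi)\geq16|\nu|(|\nu|-\frac14)\geq2\).

In each case \(w_i\cdot(\nu_i+\xi^{(i)})\geq1\) on a fixed ball about \(y\) for large \(i\). Finitely many concentric halves of these balls cover \(\{|y|\leq\frac12\}\). Since \(\gamma_i\to0\), the conclusion of the lemma holds for \(G_i\), \(\nu_i\) and \(\gamma_i\) when \(i\) is large, which is a contradiction.
\end{proof}

\section{Global Relations}

Let \(G\in C^s(\R^n;\R^M)\) with \([G]_s\leq1\). A field \(\nu:\Omega\to\R^M\) is \emph{\(K\)-adapted} to a scale function \(\rho\) if
\[
\|\nu\|_{B_x}\leq K\quad\text{and}\quad\|\nu\cdot G\|_{B_x}\leq K\rho(x)^s\qquad\text{for all }x\in\Omega .
\]
In what follows it is important that the constants called \(C\) are independent of \(K\) and \(\eps\).

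\begin{lem}\label{global}
Given \(K\geq1\) and \(\eps\in(0,\frac14]\), there are \(K'\geq1\) and \(\kappa>0\) with the following property. Suppose that \([G]_s\leq\kappa\), and that \(\nu'\) is a unit field which is \(K\)-adapted to \(\rho\). Then there is a unit field \(\nu\), \(K'\)-adapted to \(\rho\), such that \(|\nu+\nu'|\geq1\) and
\[
\nu=\nu^0+\sum_b\psi_bw_b,\qquad\nu^0\cdot G=0 .
\]
Here \(\psi_b\geq0\), \(\sum\psi_b\leq2\), \(\|\psi_b\|_{B_x}\leq K'\), and each \(B_x\) meets at most \(K'\) of the supports of the \(\psi_b\). The \(w_b\) are constant vectors with \(|w_b|\leq K'\) and
\begin{equation}\label{smallw}
|w_b\cdot G|_{x,\rho(x)}\leq C\eps\rho(x)^s\qquad(x\in\operatorname{supp}\psi_b).
\end{equation}
\end{lem}

\begin{proof}
Take the balls \(D_a\) of Lemma \ref{scale} with \(\lambda=1\), divided into \(Q\leq C\) disjoint families. We modify \(\nu'\) on one family at a time. On a ball \(D_a\) of the \(i\)th family, rescale \(G\) to \(\rho(x_a)^{-s}G(x_a+\rho(x_a)\,\cdot)\), which preserves its semi-norm. Apply Lemma \ref{local} to the current field with \(\eta=\eta_i\), and add \(\chi_a\xi_a\) to that field, where \(\chi_a\) is the bump for \(D_a\).

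Provided that each \(\eta_i\leq1/(4Q)\), all the fields which occur are \((K+C)\)-adapted and lie within \(\frac14\) of \(\nu'\). So Lemma \ref{local} applies with the constant \(K+C\), and it supplies a number \(\gamma_i\) depending only on \(K\), \(\eps\) and \(\eta_i\). We take
\[
\eta_1=\frac1{4Q},\qquad\eta_{i+1}=\frac{\min\{\gamma_1,\dots,\gamma_i\}}{4Q},\qquad\kappa=\min_i\gamma_i .
\]
Let \(\tilde\nu\) be the final field. A field \(w\) obtained at stage \(i\) has \(|w|\leq1/\gamma_i\) and is defined on a ball where \(\chi_a=1\). The later modifications have total size at most \(\gamma_i/4\), so \(w\cdot\tilde\nu\geq\frac34\) on that ball.

Now take the partition \(\{\phi_b\}\) of Lemma \ref{scale} with \(\lambda=\kappa/2\). The centre of each of its balls lies in the concentric half of some \(D_a\). Hence the whole ball lies in \(D_a\) and carries one of the fields just constructed, which we call \(w_b\). The field \(W=\sum\phi_b^2w_b\) is adapted with a constant depending only on \(K\) and \(\eps\). Since \(W\cdot\tilde\nu\geq\frac34\) and \(|\tilde\nu|\leq\frac54\), we have \(|W|\geq\frac35\).

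Put \(\nu=W/|W|\) and \(\psi_b=\phi_b^2/|W|\), and collect the terms of type (a) into \(\nu^0\). The other terms satisfy \(\|w_b\cdot G\|_{D_a}\leq\eps\rho(x_a)^s\), which gives \eqref{smallw}. Finally, \(\nu\cdot\tilde\nu>0\) implies \(\nu\cdot\nu'\geq-\frac14\), so that \(|\nu+\nu'|\geq1\).
\end{proof}

We apply this lemma at \(N\) scales determined by \(G\). Define \(A_{x,\delta}:\R^M\to\R^N\) by
\[
A_{x,\delta}v=\big(\delta^{|\beta|-s}\,v\cdot\partial^\beta G(x)\big)_{|\beta|\leq d},
\qquad\text{so that}\qquad|A_{x,\delta}v|=\delta^{-s}|v\cdot G|_{x,\delta}.
\]
Let \(\sigma_1(x,\delta)\geq\dots\geq\sigma_N(x,\delta)\) be its singular values. Thus \(\sigma_j\) is the minimum, over subspaces of dimension \(M-j+1\), of the norm of \(A_{x,\delta}\) on the subspace. For \(\delta'\leq\delta\) we have
\begin{equation}\label{monotone}
(\delta'/\delta)^s|A_{x,\delta'}v|\leq|A_{x,\delta}v|\leq(\delta'/\delta)^\theta|A_{x,\delta'}v|,
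\end{equation}
and the same inequalities hold for each \(\sigma_j\). So either \(\sigma_j(x,\cdot)\equiv0\), and we put \(r_j(x)=0\), or there is a unique \(r_j(x)>0\) with \(\sigma_j(x,r_j(x))=1\).

If \(\delta>r_j(x)+|x-y|\), then \eqref{taylor} gives \(|A_{y,\delta}v|\leq C(|A_{x,\delta}v|+|v|)\). Hence \(\sigma_j(y,\delta)\leq C\), and \(r_j(y)\leq C\delta\) by \eqref{monotone}. Lemma \ref{scale} now produces scale functions \(\rho_1\geq\dots\geq\rho_N\) with \(\rho_j\leq r_j\leq C\rho_j\). Write \(\Omega_j=\{\rho_j>0\}\) and \(B^j_x=B(x,\rho_j(x))\), and put \(\rho_{N+1}=0\). By \eqref{monotone},
\begin{equation}\label{sing}
1\leq\sigma_j(x,\rho_j(x))\leq C\qquad(x\in\Omega_j).
\end{equation}

In the next lemma and in Section 6, \(K\) denotes constants which depend only on \(n\), \(s\), \(M\) and \(\eps\), and which may increase from line to line. The last coordinate vector of \(\R^M\) is denoted by \(e\).

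\begin{lem}\label{chain}
For every sufficiently small \(\eps>0\) there is \(\kappa>0\) such that the following holds when \([G]_s\leq\kappa\). For \(1\leq j\leq N\) there are unit fields \(\nu'_{j-1}\) and \(\nu_j\) on \(\Omega_j\), both \(K\)-adapted to \(\rho_j\), and for each \(x\in\Omega_j\) there is a field \(\mu_{j,x}\) on \(B^j_x\), such that:
\begin{itemize}
\item[(1)] \(\nu_0'=e\) and \(|\nu_j+\nu'_{j-1}|\geq1\);
\item[(2)] \(\|\mu_{j,x}\|_{B^j_x}\leq K\) and \(\|\mu_{j,x}\cdot G\|_{B^j_x}\leq K\rho_j(x)^s\);
\item[(3)] \(|\partial^\beta(\mu_{j,x}\cdot G)(x)|\leq K\rho_{j+1}(x)^{s-|\beta|}\) for \(|\beta|\leq d\);
\item[(4)] \(|\mu_{j,x}(x)-\nu_j(x)|\leq C\eps\), and \(|\nu_j'-\nu_j|\leq C\eps\) on \(\Omega_{j+1}\) if \(j<N\).
\end{itemize}
\end{lem}

By \eqref{taylor}, properties (2) and (3) imply that
\begin{equation}\label{fine}
\|\mu_{j,x}\cdot G\|_{B^{j+1}_x}\leq K\rho_{j+1}(x)^s\qquad(x\in\Omega_{j+1}).
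\end{equation}

\begin{proof}
The field \(\nu_0'=e\) is \(C\)-adapted to \(\rho_1\), by \eqref{sing} and \eqref{taylor}. Given \(\nu'_{j-1}\), let \(\nu_j=\nu^0+\sum\psi_bw_b\) be supplied by Lemma \ref{global}, with constant \(K'\). We use that lemma \(N\) times, and \(\kappa\) is the least of the resulting thresholds.

Fix \(x\in\Omega_j\), and put \(q=(\rho_{j+1}(x)/\rho_j(x))^\theta\). If \(q\geq\eps/K'\), then the two scales are comparable and we take \(\mu_{j,x}=\nu_j\). Suppose instead that \(q<\eps/K'\). There is a subspace \(F\subset\R^M\) of dimension \(M-j\) such that
\begin{equation}\label{subspace}
|v\cdot\partial^\beta G(x)|\leq C|v|\,\rho_{j+1}(x)^{s-|\beta|}\qquad(v\in F,\ |\beta|\leq d).
\end{equation}
If \(\rho_{j+1}(x)>0\) this follows from \eqref{sing}; otherwise it holds because \(A_{x,\delta}\) has rank at most \(j\). With \(A=A_{x,\rho_j(x)}\), it follows that \(|Av|\leq Cq|v|\) on \(F\).

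For each \(b\) with \(x\in\operatorname{supp}\psi_b\), write \(w_b=w_b'+w_b''\), where \(w_b'\in F\) and \(w_b''\perp F\). By \eqref{smallw},
\[
|Aw_b''|\leq C\eps+CqK'\leq C\eps .
\]
If \(w_b''\neq0\), then \(F+\R w_b''\) has dimension \(M-j+1\), so by \eqref{sing} it contains a unit vector \(v\) with \(|Av|\geq1\). Therefore \(1\leq Cq+|Aw_b''|/|w_b''|\). Since \(Cq\leq C\eps\leq\frac12\), we conclude that \(|w_b''|\leq C\eps\). Define
\[
\mu_{j,x}=\nu_j-\sum_{b:\,x\in\operatorname{supp}\psi_b}\psi_bw_b'' .
\]
Then \(|\mu_{j,x}(x)-\nu_j(x)|\leq C\eps\). Property (2) holds because \(\|w_b''\cdot G\|_{B^j_x}\leq C\rho_j(x)^s\) by \eqref{taylor}. Near \(x\) we have \(\mu_{j,x}\cdot G=\sum\psi_b\,w_b'\cdot G\), summed over the same \(b\). So (3) follows from \eqref{subspace}, the product rule, and \(\rho_{j+1}\leq\rho_j\).

It remains to construct \(\nu_j'\) when \(j<N\). By \eqref{shrink}, with \(\lambda=\eps/K\) we have \(|\mu_{j,x}-\nu_j|\leq C\eps\) on \(B(x,\lambda\rho_j(x))\). Take the partition \(\{\phi_a\}\) of Lemma \ref{scale} for \(\rho_{j+1}\) and this \(\lambda\). The field \(\sum\phi_a^2\mu_{j,x_a}\) is within \(C\eps\leq\frac12\) of \(\nu_j\), and it is \(K\)-adapted to \(\rho_{j+1}\) by (2) and \eqref{fine}. Let \(\nu_j'\) be this field divided by its length.
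\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{main3}}{3}}

If \([G]_s=0\), then \(G\) is a polynomial whose coefficients span at most \(N\) dimensions, and the result is clear. Otherwise it suffices to replace \(M\) by \(M-1\) whenever \(M\geq N+1\). Let \(\eps>0\) be small, to be fixed below. After multiplying \(G\) by a constant we may assume that \([G]_s=\kappa\), with \(\kappa\) as in Lemma \ref{chain}.

On \(\Omega_j\) put \(\omega_j=\nu_j+\nu_{j-1}'\) and define the reflection
\[
R_jv=v-2\,\frac{\omega_j\cdot v}{|\omega_j|^2}\,\omega_j,
\]
and let \(R_j\) be the identity off \(\Omega_j\). On \(\Omega_j\) we have \(R_j\nu'_{j-1}=-\nu_j\), and since \(|\omega_j|\geq1\),
\[
\|R_j\|_{B^j_x}\leq K,\qquad\|(R_j-I)G\|_{B^j_x}\leq K\rho_j(x)^s .
\]
Set \(G_j=R_{j+1}\cdots R_NG\) for \(0\leq j\leq N\), and \(H=G_0\). Then \(|H|=|G|\), and
\[
G_j-G=\sum_{l>j}R_{j+1}\cdots R_{l-1}(R_l-I)G .
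\]
The \(l\)th term vanishes off \(\Omega_l\). It has norm at most \(K\rho_l(x)^s\) on \(B^l_x\), because \(B^l_x\subset B^i_x\) for \(i\leq l\). By Lemma \ref{scale}(2),
\begin{equation}\label{Gj}
[G_j-G]_s\leq K,\qquad|\nabla^i(G_j-G)|\leq K\rho_{j+1}^{s-i}\quad(i\leq d).
\end{equation}
In particular \([H]_s\leq K\). Write \(H=(g,t)\), where \(t=e\cdot H\).

We claim that for every \(x\), the jet \(J_xt\) is a sum of at most \(2N\) jets \(J_x(c\cdot H)\), where each \(c\) is defined on some ball \(B=B(x,\delta)\) and satisfies
\begin{equation}\label{terms}
|c(x)|\leq C\eps,\qquad\|c\|_B\leq K,\qquad\|c\cdot H\|_B\leq K\delta^s .
\end{equation}
If \(\rho_1(x)=0\), then \(J_xG=0\) and so \(J_xH=0\) by \eqref{Gj}. Otherwise let \(l\) be the largest index with \(\rho_l(x)>0\), and abbreviate \(\mu_j=\mu_{j,x}\). Near \(x\) we have \(\nu'_{j-1}\cdot G_{j-1}=-\nu_j\cdot G_j\) for \(1\leq j\leq l\). Hence \(t=-\nu_1\cdot G_1\), and
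\begin{align*}
\nu_j\cdot G_j&=(\nu_j-\mu_j)\cdot G_j+(\mu_j-\nu_j')\cdot G_j-\nu_{j+1}\cdot G_{j+1}\qquad(j<l),\\
\nu_l\cdot G_l&=(\nu_l-\mu_l)\cdot G_l+\mu_l\cdot G_l .
\end{align*}
Since \(\rho_{l+1}(x)=0\), Lemma \ref{chain}(3) and \eqref{Gj} give \(J_x(\mu_l\cdot G_l)=0\). Thus \(J_xt\) is a signed sum of jets of functions \(b\cdot G_j\), where either \(b=\nu_j-\mu_j\) on \(B=B^j_x\), or \(b=\mu_j-\nu_j'\) on \(B=B^{j+1}_x\).

In both cases, Lemma \ref{chain} and \eqref{fine} give \(|b(x)|\leq C\eps\), \(\|b\|_B\leq K\) and \(\|b\cdot G\|_B\leq K\delta^s\), where \(\delta\) is the radius of \(B\). As \(\delta\geq\rho_{j+1}(x)\), estimate \eqref{Gj} allows us to replace \(G\) by \(G_j\) in the last bound. By orthogonality, \(b\cdot G_j=c\cdot H\) with \(c=R_1\cdots R_jb\), and this \(c\) satisfies \eqref{terms}. The claim is proved.

Given \(c\) as in \eqref{terms}, let \(\lambda=\eps/K\) and let \(\chi\) be the bump for \(B(x,\lambda\delta)\). By \eqref{shrink},
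\[
(\lambda\delta)^s[\chi c]_s\leq C\eps,\qquad[\chi c\cdot H]_s\leq CK\lambda^{-s}.
\]
Choose \(\Lambda\geq1\) large in terms of \(K\) and \(\eps\). Then each \(\chi c\cdot H/\Lambda\) is \(C\eps\) times an atom for \(H/\Lambda\), and \([t/\Lambda]_s\leq\eps\). Since \(\chi=1\) near \(x\), the claim shows that
\[
\|t/\Lambda\|_{H/\Lambda}\leq C\eps .
\]
This constant \(C\) does not depend on \(\eps\), so we may fix \(\eps\) with \(C\eps\leq\eps_0\). Lemma \ref{absorb}, applied to \(H/\Lambda\), gives \(u\) such that \(h=g+\Lambda u\) satisfies \(|h|=|H|=|G|\) and \([h]_s\leq K+\Lambda\). The map \(h\) has \(M-1\) components, and \(K\), \(\Lambda\) and \(\kappa\) now depend only on \(n\), \(s\) and \(M\). \hfill\qedsymbol

\section{Proof of Theorem \texorpdfstring{\ref{main2}}{2}}

Let \(s=\frac{k+\alpha}{2}\). The upper bound follows from Theorem \ref{main3}. For the lower bound we construct a function in \(\Sigma(n,k,\alpha)\) which is not a sum of \(L=\binom{n+d-1}{d}\) squares in \(C^s(\R^n)\). As in \cite{BBCP,Mac}, we pass to limits of rescaled decompositions. Here, however, the obstruction comes from a nested family of cutoffs.

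Write points of \(\R^n\) as \((x,y)\in\R\times\R^{n-1}\). There are \(L\) multi-indices in \(\mathbb{N}_0^{n-1}\) of order at most \(d\). List them as \(\beta_1\succ\dots\succ\beta_L=0\) in the graded lexicographic order, which refines the order by degree and is compatible with addition. Put \(s_j=s-|\beta_j|\), so that \(\theta\leq s_j\leq s\).

Given \(\eps,\eta\in(0,\frac12]\), choose \(1=\delta_1>\dots>\delta_L\) such that
\begin{equation}\label{gaps}
\Big(\frac{\delta_{i+1}}{\delta_i}\Big)^\theta\Big(\frac{\delta_{i+1}}{\delta_L}\Big)^s\leq\eps\qquad(1\leq i<L).
\end{equation}
This is done by choosing the ratios \(\delta_{i+1}/\delta_i\) in order of decreasing \(i\). Let \(\chi\) be the bump for \((-1,1)\), put \(\chi_j=\chi(x/\delta_j)\chi(|y|/\delta_j)\), and define
\[
f_{\eps,\eta}=\sum_{j<L}\big(\delta_j^{s_j}\chi_jy^{\beta_j}\big)^2+\big(\delta_L^{s-1}\chi_Lx\big)^2+\big(\delta_L^s\chi_L\eta\big)^2 .
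\]
Each function being squared has the form \(\delta^s\Phi(\cdot/\delta)\), where \(\Phi\) belongs to a bounded family of test functions. So these functions are uniformly bounded in \(C^s\), and their squares are uniformly bounded in \(C^{2s}\). Let \(f\) be a sum of translates of the \(f_{\eps,\eta}\) with supports at mutual distance at least \(1\), one for each pair \(\eps,\eta\in\{\frac12,\frac13,\dots\}\). Then \(f\in\Sigma(n,k,\alpha)\).

Suppose that \(f=|h|^2\) with \(h\in C^s(\R^n;\R^L)\). In the rest of the proof, implied constants may depend on \([h]_s\) but not on \(\eps\) or \(\eta\). Fix one of the translates and move it back to the origin. For \(|x|\leq\frac32\) and small \(y\),
\[
f(x,y)=\sum_{j=1}^La_j(x)^2y^{2\beta_j},
\]
where \(a_j(x)=\delta_j^{s_j}\chi(x/\delta_j)\) for \(j<L\), and \(a_L(x)=\delta_L^s\chi(x/\delta_L)\sqrt{(x/\delta_L)^2+\eta^2}\). The Taylor coefficients \(c_j(x)=\partial_y^{\beta_j}h(x,0)/\beta_j!\) satisfy \([c_j]_{s_j}=O(1)\).

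We first show that if \(a_j(x)=0\) for all \(j>l\), where \(0\leq l\leq L\), then \(c_j(x)=0\) for all \(j>l\), and that if also \(l\geq1\) then
\begin{equation}\label{coeffs}
\sum_{\beta_i+\beta_j=\gamma}c_i(x)\cdot c_j(x)=\sum_{2\beta_j=\gamma}a_j(x)^2\qquad(|\gamma|\leq d+|\beta_l|).
\end{equation}
If all the \(c_j(x)\) vanish, then \(f(x,y)=O(|y|^{2s})\), and all the \(a_j(x)\) vanish too. Otherwise let \(q\) be the largest index with \(c_q(x)\neq0\). Taylor's theorem gives, as \(y\to0\),
\[
f(x,y)=\Big|\sum_{j\leq q}c_j(x)y^{\beta_j}\Big|^2+o\big(|y|^{d+|\beta_q|}\big).
\]
So the identity in \eqref{coeffs} holds for \(|\gamma|\leq d+|\beta_q|\). Taking \(\gamma=2\beta_q\) shows that \(a_q(x)=|c_q(x)|\neq0\). Hence \(q\leq l\) and \(|\beta_q|\geq|\beta_l|\), which proves both assertions.

In particular \(c_j(x)=0\) for \(\delta_j\leq|x|\leq\frac32\). By Taylor's theorem and \eqref{gaps}, the normalized coefficients \(b_j=\delta_j^{-s_j}c_j\) therefore satisfy
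\begin{equation}\label{bj}
b_j(x)=O(1)\quad(|x|\leq1),\qquad b_j(x)=b_j(0)+O(\eps)\quad(j<L,\ |x|\leq\delta_{j+1}).
\end{equation}

Now let \(x=\delta_{l+1}\) if \(l<L\), and let \(|x|\leq\delta_L/2\) if \(l=L\). Then \eqref{coeffs} applies, and \(\gamma=2\beta_l\) gives \(|c_l(x)|=a_l(x)\). For \(i<l\), take \(\gamma=\beta_i+\beta_l\). Apart from \(2c_i\cdot c_l\), every non-zero term in \eqref{coeffs} involves indices \(j,j'\) strictly between \(i\) and \(l\), with \(s_j+s_{j'}=s_i+s_l\). Each such term is \(O(\delta_{i+1}^{s_i+s_l})\), so by \eqref{gaps}
\[
b_i(x)\cdot b_l(x)=O\bigg(\Big(\frac{\delta_{i+1}}{\delta_i}\Big)^{s_i}\Big(\frac{\delta_{i+1}}{\delta_l}\Big)^{s_l}\bigg)=O(\eps).
\]
Together with \eqref{bj}, this shows that \(b_1(0),\dots,b_{L-1}(0)\) are orthonormal up to errors \(O(\eps)\). It also shows that \(b(t)=b_L(\delta_Lt)\) satisfies, on \([-\frac12,\frac12]\),
\[
[b]_s=O(1),\qquad|b(t)|=\sqrt{t^2+\eta^2},\qquad b_i(0)\cdot b(t)=O(\eps)\quad(i<L).
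\]

Fix \(\eta\) and let \(\eps\to0\). Along a subsequence, \(b\) converges uniformly to a function with the same length and the same semi-norm bound. The limit is orthogonal to \(L-1\) orthonormal vectors in \(\R^L\), so it takes values in a line. As it never vanishes, it equals \(\sqrt{t^2+\eta^2}\) times a fixed unit vector. Thus the functions \(\sqrt{t^2+\eta^2}\) are bounded in \(C^s([-\frac12,\frac12])\) uniformly in \(\eta\). Letting \(\eta\to0\) gives \(|t|\in C^s\), which is false because \(s>1\). \hfill\qedsymbol

\section{Proof of Theorem \texorpdfstring{\ref{main1}}{1}}

Here \(1<s\leq2\) and \(d=1\), so both bounds in Theorem \ref{main2} equal \(n+1\). In view of Theorem \ref{main3}, all that remains is the existence of some finite decomposition. This is due to Fefferman \& Phong \cite{FP} for \(s=2\), and appears in \cite{Mac} for the other exponents. We recall the argument in order to record the semi-norm bound.

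\begin{lem}
If \(1<s\leq2\), \(f\geq0\) and \([f]_{2s}\leq1\), then \(f=|G|^2\) for some \(G\in C^s(\R^n;\R^M)\), where \(M\) and \([G]_s\) are bounded in terms of \(n\) and \(s\).
\end{lem}

\begin{proof}
We use induction on \(n\), the case \(n=0\) being trivial. Put
\[
r=\max\big\{f^{1/(2s)},\,|\nabla^2f|^{1/(2s-2)}\big\},
\]
using the operator norm. For positive \(\delta\geq r(x)\), let \(\tilde f(z)=\delta^{-2s}f(x+\delta z)\). Its Taylor polynomial at \(0\) has degree at most \(3\), and the even part is bounded by \(C\) on the unit ball. Since \(\tilde f\geq0\), the odd part is bounded as well. So \(\tilde f\) has bounded \(C^{2s}\) norm on the unit ball. It follows that \(r(y)\leq C(r(x)+|x-y|)\), and Lemma \ref{scale} provides a scale function \(\rho\) with \(\rho\leq r\leq C\rho\).

Take \(\delta=r(x)>0\). We claim that on a ball \(B(0,c)\), with \(c=c(n,s)\in(0,1)\), the function \(\tilde f\) is a sum of boundedly many squares with bounded \(C^s\) norms. Let \(c_1\) be a small constant. If \(\tilde f(0)\geq c_1\), we use \(\sqrt{\tilde f}\).

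Otherwise \(|\nabla^2\tilde f(0)|=1\). Non-negativity gives \(|\nabla\tilde f(0)|\leq C\sqrt{c_1}\), and \(\partial_v^2\tilde f(0)\geq-2c_1t^{-2}-Ct^{2s-2}\) for unit vectors \(v\) and \(t>0\). So for small \(c_1\) the Hessian has \(1\) as an eigenvalue. After a rotation, \(\partial_n^2\tilde f\geq\frac12\) on a ball whose radius is independent of \(c_1\). For small \(c_1\) and \(z'\), the equation \(\partial_n\tilde f(z',X(z'))=0\) then defines a function \(X\) with bounded \(C^{2s-1}\) norm. The non-negative function \(F(z')=\tilde f(z',X(z'))\) has bounded \(C^{2s}\) norm, because \(\nabla F=(\nabla'\tilde f)(z',X(z'))\). After multiplying \(F\) by a bump, we decompose it using the inductive hypothesis.

With \(\zeta=z_n-X(z')\), we have \(\tilde f-F=\zeta^2A\) and \(\nabla(\tilde f-F)=\zeta b\), where
\[
A=\int_0^1(1-t)\,\partial_n^2\tilde f(z',X+t\zeta)\,dt\geq\frac14,\qquad b=\int_0^1\partial_n\nabla\tilde f(z',X+t\zeta)\,dt .
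\]
Both \(A\) and \(b\) have bounded \(C^{2s-2}\) norms. The continuous function \(\zeta\sqrt A\) has gradient \(b/(2\sqrt A)\) off the graph of \(X\), and hence everywhere. So it is bounded in \(C^{2s-1}\), and therefore in \(C^s\). This proves the claim.

Take the partition of Lemma \ref{scale} with \(\lambda=c\). Undoing the scaling, we have \(f=|G_a|^2\) on \(D_a\), with \(\|G_a\|_{D_a}\leq C\rho(x_a)^s\). Add the maps \(\phi_aG_a\) within each family of disjoint balls. By Lemma \ref{scale}(2), the resulting maps extend by zero to \(\R^n\) with bounded semi-norms. Since \(f=0\) where \(\rho=0\), together they form the required \(G\).
\end{proof}

Applying Theorem \ref{main3} to this \(G\) gives \(f=h_1^2+\dots+h_{n+1}^2\) with \([h_j]_s\leq C(n,s)\), and the general case follows by multiplying \(f\) by a constant. By Theorem \ref{main2}, the number \(n+1\) cannot be reduced. \hfill\qedsymbol

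\end{document}
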